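\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mcal}{\mathcal{M}}

\title{\textbf{A L\'epingle type theorem for non-commuting ergodic averages}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}\noindent
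We study the Dunford--Zygmund averages
\[
A_Mf(x)=\frac{1}{M_1\cdots M_d}\int_0^{M_1}\!\!\cdots\int_0^{M_d}
f(T_1^{t_1}\cdots T_d^{t_d}x)\,dt_d\cdots dt_1
\]
and their discrete analogues, for measure-preserving flows that need not commute. For commuting flows these averages satisfy a uniform $2$-oscillation inequality, and Kosz, Langowski, Mirek and Plewa \cite{KLMP} asked whether commutativity can be dropped. We show that it cannot, and we find the exact loss: for each $1<p<\infty$, the best constant on $L^p$ for $J$ boxes is of order $(\log J)^{d-1}$. For exponents $r>2$ there is no loss. The $r$-oscillation inequality is uniform, and along every increasing path $\gamma$ of parameters we prove the variational inequality
\[
\big\|V^r(A_Mf:M\in\gamma)\big\|_p\le C_{d,p,r}\|f\|_p .
\]
The constant is independent of the path and of the flows. We also show that the endpoint jump inequality fails, and that no variational inequality holds if the path may depend on the point $x$. The logarithmic upper bound is obtained by removing points from partitions, in a way that resembles the Young--Towghi argument that Cass and Pei \cite{CP} developed for two-parameter rough integrals.
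\end{abstract}

\section*{Introduction}

The pointwise ergodic theorem admits no rate of convergence, but the fluctuations of ergodic averages can be bounded. The model result is L\'epingle's inequality \cite{Lep} for the $r$-variation of a martingale, $r>2$. Bourgain \cite{Bou} brought it into ergodic theory. Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW} then proved variational, jump and uniform oscillation inequalities for Birkhoff averages on $L^p$, $1<p<\infty$.

With several parameters the basic convergence theorem is due to Dunford \cite{Dun} and Zygmund \cite{Zyg}, and it holds for arbitrary measure-preserving transformations or flows. Its quantitative versions assume that these commute. Under that assumption, oscillation inequalities were first studied by Jones, Rosenblatt and Wierdl \cite{JRW01}, who also treated the variation of averages over cubes in \cite{JRW03}. Uniform oscillation inequalities, including polynomial orbits, are proved in \cite{MSW,KLMP}. In the fifth remark after their main theorem, the authors of \cite{KLMP} observe that commutativity is crucial in these proofs, and ask whether the uniform oscillation inequality holds for Dunford--Zygmund averages of non-commuting flows. There are variational estimates for some non-abelian groups, such as step two nilpotent groups \cite{IMMS} and groups of polynomial growth \cite{HL}, but they depend on the structure of the group. We know of none for arbitrary transformations.

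This paper answers that question and determines what remains true without commutativity. Let $d\ge2$ and $1<p<\infty$. First, the best constant in the $2$-oscillation inequality with $J$ boxes is comparable to $(\log J)^{d-1}$ (Theorem \ref{thm:sharp}), so the answer is negative. Second, for every $r>2$ the $r$-variation along any increasing path is bounded on $L^p$ (Theorem \ref{thm:main}), and the $r$-oscillation inequality is uniform (Corollary \ref{cor:rosc}). In particular the variational ergodic theorem holds for the averages
\[
\frac1{N^d}\sum_{m_1,\dots,m_d=1}^N f(T_1^{m_1}\cdots T_d^{m_d}x),\qquad N\in\N,
\]
of any $d$ measure-preserving transformations. Third, the path has to be fixed in advance. If it may depend on $x$, there is no bound on the number of jumps, even for bounded $f$ (Theorem \ref{thm:chains}).

The method has a parallel in rough path theory. To prove a Fubini theorem for rough integrals, Cass and Pei \cite{CP} control sums over grid-like partitions by removing points from each coordinate in turn. The errors are rectangular increments, which are estimated by a mixed variation. Their argument extends those of Young \cite{You} and Towghi \cite{Tow}; see also \cite{FV}. A dyadic removal of points suits the present problem because it never exchanges the order of the coordinates, and because the mixed variation of the averages can be bounded without commutativity. For $2$-oscillations the Young exponents are critical, and each coordinate that we coarsen costs a logarithm. Away from the critical exponent we apply Young's argument separately at each point of the space, and nothing is lost.

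Section 1 introduces the averages and bounds their mixed variation. Section 2 derives a maximal inequality from this bound, which gives the upper estimate $(\log J)^{d-1}$.

Section 3 contains the variational theorem. Its main step is an inequality for the averages $A_{M_n}g_n$ of a function $g_n$ that changes with $n$. This inequality can be iterated, and it also applies to conditional expectations.

In Section 4 we construct the examples, using flows that are conjugate to rotations of a torus. The appendix collects the one-parameter facts that we use.

\section{Iterated averages}

Throughout, $(X,\mu)$ is a $\sigma$-finite measure space, $1<p<\infty$, and functions are real-valued. Constants implicit in $\lesssim$ depend only on $d$, $p$ and the variation exponents, and on the constants in Condition \ref{cond} where that condition is assumed.

\begin{definition}
An averaging family is a family of operators of one of the forms
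\[
A_Mf=\frac1M\sum_{m=1}^M f\circ T^m\quad(M\in\N),
\qquad
A_Mf=\frac1M\int_0^M f\circ T^t\,dt\quad(M>0),
\]
where $T$ is a measure-preserving transformation, or $(T^t)_{t\in\R}$ is a jointly measurable measure-preserving flow. Given averaging families $A^1,\dots,A^d$ and $M=(M_1,\dots,M_d)$, the iterated average is
\[
A_M=A^d_{M_d}\cdots A^1_{M_1}.
\]
\end{definition}

These are the averages of the abstract. No relation between the $d$ families is assumed. For flows, $M\mapsto A_Mf(x)$ is continuous for almost every $x$. By monotone convergence we may therefore take all suprema over finite sets of parameters, provided that our bounds do not depend on those sets. We do so without further comment.

\begin{definition}
For a finite real sequence $a=(a_1,\dots,a_N)$ and $r\ge1$, put $a_0=0$, $a^*=\max_n|a_n|$ and
\[
V^r(a)=\sup_{0\le n_0<\dots<n_m\le N}\Big(\sum_{i=1}^m|a_{n_i}-a_{n_{i-1}}|^r\Big)^{1/r}.
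\]
A chain is a set $\gamma$ of parameters that is totally ordered in the coordinatewise order. We write $V^r(a_M:M\in\gamma)$ for the supremum of $V^r$ over finite increasing sequences in $\gamma$. We write $\Ncal_\lambda(a_M:M\in\gamma)$ for the supremum of all $m$ for which there are $s_1<t_1\le s_2<\dots\le s_m<t_m$ in $\gamma$ with $|a_{t_i}-a_{s_i}|>\lambda$ for every $i$.

If $I=(I_0,\dots,I_J)$ is a sequence of parameters that increases strictly in every coordinate, the $r$-oscillation is
\[
O^r_If=\Big(\sum_{j=0}^{J-1}\sup_{M\in\mathbb B_j}|A_Mf-A_{I_j}f|^r\Big)^{1/r},
\qquad
\mathbb B_j=\prod_{i=1}^d[I_{j,i},I_{j+1,i}).
\]
\end{definition}

Since $a_0=0$, the norm $V^r(a)$ dominates both $a^*$ and the usual variation seminorm. The question in \cite{KLMP} is whether $\|O^2_If\|_p\lesssim\|f\|_p$ uniformly in $I$ and $J$. Our upper bound for $O^2_I$ uses only the following properties of each family.

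\begin{condition}\label{cond}
The operators $A_M$ are positive contractions of $L^p$. For every increasing sequence $(t_j)$ of parameters,
\begin{equation}\label{eq:osc1}
\Big\|\Big(\sum_j\sup_{t_j\le M\le t_{j+1}}|A_Mg-A_{t_j}g|^2\Big)^{1/2}\Big\|_p\lesssim\|g\|_p .
\end{equation}
The maximal operator $A_*g=\sup_MA_M|g|$ satisfies, for $r=2$,
\begin{equation}\label{eq:FS}
\Big\|\Big(\sum_j(A_*g_j)^r\Big)^{1/r}\Big\|_p\lesssim\Big\|\Big(\sum_j|g_j|^r\Big)^{1/r}\Big\|_p .
\end{equation}
\end{condition}

Every averaging family satisfies this condition, and satisfies \eqref{eq:FS} for all $1<r<\infty$; see Theorem \ref{thm:quoted}. For a given sequence $I$ we write
\begin{equation}\label{eq:G}
G^0_j=f,\qquad G^e_j=A^e_{I_{j,e}}\cdots A^1_{I_{j,1}}f,\qquad
\omega^i_j=\sup_{I_{j,i}\le M<I_{j+1,i}}\big|(A^i_M-A^i_{I_{j,i}})G^{i-1}_j\big| .
\end{equation}
The following reduction is the one used for commuting families in \cite{MSW}.

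\begin{lemma}\label{lem:reduce}
If each family consists of positive operators and satisfies \eqref{eq:FS} with exponent $r$, then
\[
\|O^r_If\|_p\lesssim\sum_{i=1}^d\Big\|\Big(\sum_{j=0}^{J-1}(\omega^i_j)^r\Big)^{1/r}\Big\|_p .
\]
\end{lemma}

\begin{proof}
Changing one coordinate at a time, we have
\[
A_Mf-A_{I_j}f=\sum_{i=1}^dA^d_{M_d}\cdots A^{i+1}_{M_{i+1}}(A^i_{M_i}-A^i_{I_{j,i}})G^{i-1}_j .
\]
For $M\in\mathbb B_j$, positivity bounds the $i$th term by $A^d_*\cdots A^{i+1}_*\omega^i_j$. Now apply \eqref{eq:FS} $d-i$ times.
\end{proof}

If the families commute, the difference $A^i_M-A^i_{I_{j,i}}$ can be moved so that it acts directly on $f$, and \eqref{eq:osc1} finishes the proof. In general it acts on a function $G^{i-1}_j$ that varies with $j$. All of our work is concerned with this dependence.

Rectangular increments do not have this difficulty. Put $A^i_0=0$. A partition is a finite set $\Dcal=\{0=t_0<t_1<\dots<t_m\}$ in which $t_1,\dots,t_m$ are parameters. Its increments for the $i$th family are $\Delta^i_a=A^i_{t_a}-A^i_{t_{a-1}}$, $1\le a\le m$.

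\begin{lemma}[Mixed variation]\label{lem:mixed}
Suppose that $A^1,\dots,A^e$ satisfy Condition \ref{cond}. For every grid-like partition $\Dcal^1\times\dots\times\Dcal^e$,
\[
\Big\|\Big(\sum_{a_1,\dots,a_e}|\Delta^e_{a_e}\cdots\Delta^1_{a_1}f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:osc1} and $\|A^i_{t_1}g\|_p\le\|g\|_p$, the linear map $g\mapsto(\Delta^i_ag)_a$ is bounded from $L^p$ to $L^p(\ell^2)$. Apply its $\ell^2$-valued extension, Lemma \ref{lem:MZ}, for $i=e,e-1,\dots,1$ in turn.
\end{proof}

\section{A Young type maximal inequality}

We now estimate $L_jG^e_j$, where $L_j$ stands for the difference of averages in \eqref{eq:G}. We think of the sequence $(L_jG^e_j)_j$ as the terms of a discrete integral over a grid-like partition with $J$ points in each of $e$ coordinates. On the trivial partition every $G^e_j$ is replaced by $G^e_0$, and the estimate is immediate. We pass from one partition to the other by removing points in each coordinate, and bound the errors by the mixed variation; compare \cite[Section 2]{CP}.

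In \cite{CP} the points are removed singly, and the errors add up to a convergent series. Here the exponents are critical. We remove every second point at once, as in the Rademacher--Menshov inequality, and all rounds of removals have the same cost.

\begin{theorem}[Maximal inequality]\label{thm:maximal}
Suppose that $A^1,\dots,A^e$ satisfy Condition \ref{cond}. Let $L_0,\dots,L_{J-1}$ be linear operators on $L^p$ such that $\|(\sum_j|L_jg|^2)^{1/2}\|_p\le\Lambda\|g\|_p$ for all $g$. Then
\[
\Big\|\Big(\sum_{j=0}^{J-1}|L_jG^e_j|^2\Big)^{1/2}\Big\|_p
\lesssim\Lambda\,(1+\lceil\log_2J\rceil)^e\,\|f\|_p .
\]
\end{theorem}

\begin{proof}
Let $\ell=\lceil\log_2J\rceil$. After $l$ rounds of removals, $0\le l\le\ell$, the partition in the $i$th coordinate is
\[
\Dcal^i_l=\{0\}\cup\{I_{j,i}:0\le j<J,\ 2^l\text{ divides }j\}.
\]
Let $j(l)$ be $j$ rounded down to a multiple of $2^l$, so that $j(0)=j$ and $j(\ell)=0$ for $0\le j<J$. Define
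\[
\Gamma^i_{l,j}=A^i_{I_{j(l),i}}-A^i_{I_{j(l+1),i}}\quad(0\le l<\ell),
\qquad
\Gamma^i_{\ell,j}=A^i_{I_{0,i}} .
\]
Then $A^i_{I_{j,i}}=\sum_{l=0}^\ell\Gamma^i_{l,j}$. Since $j(l)-j(l+1)\in\{0,2^l\}$, each $\Gamma^i_{l,j}$ is either zero or an increment of $\Dcal^i_l$. Expanding the product without changing the order of its factors gives
\[
G^e_j=\sum_{\mathbf l\in\{0,\dots,\ell\}^e}\Theta_{\mathbf l,j},
\qquad
\Theta_{\mathbf l,j}=\Gamma^e_{l_e,j}\cdots\Gamma^1_{l_1,j}f .
\]
Fix $\mathbf l$, and let $(f_{\mathbf a})$ be the rectangular increments that Lemma \ref{lem:mixed} associates with $\Dcal^1_{l_1}\times\dots\times\Dcal^e_{l_e}$. Each $\Theta_{\mathbf l,j}$ is zero or one of the $f_{\mathbf a}$. Lemmas \ref{lem:MZ} and \ref{lem:mixed} therefore give
\[
\Big\|\Big(\sum_j|L_j\Theta_{\mathbf l,j}|^2\Big)^{1/2}\Big\|_p
\le\Big\|\Big(\sum_{\mathbf a}\sum_j|L_jf_{\mathbf a}|^2\Big)^{1/2}\Big\|_p
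\lesssim\Lambda\Big\|\Big(\sum_{\mathbf a}|f_{\mathbf a}|^2\Big)^{1/2}\Big\|_p
\lesssim\Lambda\|f\|_p .
\]
There are $(\ell+1)^e$ values of $\mathbf l$.
\end{proof}

\begin{corollary}\label{cor:upper}
If $A^1,\dots,A^d$ satisfy Condition \ref{cond} and $J\ge2$, then
\[
\|O^2_If\|_p\lesssim(\log J)^{d-1}\|f\|_p .
\]
\end{corollary}

\begin{proof}
Fix $i$, and choose measurable functions $m_j(x)$ at which the suprema $\omega^i_j(x)$ are attained. Put
\[
L_jg(x)=A^i_{m_j(x)}g(x)-A^i_{I_{j,i}}g(x).
\]
These operators are linear in $g$, and by \eqref{eq:osc1} they satisfy the hypothesis of Theorem \ref{thm:maximal} with $\Lambda\lesssim1$. Since $\omega^i_j=|L_jG^{i-1}_j|$, the result follows from that theorem with $e=i-1$ and from Lemma \ref{lem:reduce}.
\end{proof}

\begin{remark}
Condition \ref{cond} also holds for the averages $\frac1M\sum_{m=1}^Mf\circ T^{P(m)}$, where $T$ is invertible and $P$ is an integer polynomial with $P(0)=0$. The estimate \eqref{eq:osc1} is proved in \cite{MSS} and \eqref{eq:FS} in \cite{MST}. Corollary \ref{cor:upper} therefore covers products of such averages for non-commuting transformations. We do not prove the results of the next section for polynomial averages.
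\end{remark}

\section{Moving functions and a L\'epingle type theorem}

The partitions of Section 2 were the same at every point of $X$. To remove the logarithm for $r>2$ we let them depend on the point. Our aim is to bound the variation of $A_{M_n}g_n$ by that of $g=(g_1,\dots,g_N)$, where the $g_n$ are arbitrary functions in $L^p$. Here $V^r(g)$ and $g^*$ are evaluated pointwise on $X$.

We begin with conditional expectations, always taken with respect to $\sigma$-algebras on which $\mu$ is $\sigma$-finite. The first lemma is a dual form of L\'epingle's inequality. The functions $g_n$ need not be adapted.

\begin{lemma}\label{lem:dual}
Let $\E_1,\dots,\E_N$ be the conditional expectations of an increasing filtration, let $\E_0=0$, and let $1\le\sigma<2$. Then $F=\sum_{n=1}^N(\E_n-\E_{n-1})g_n$ satisfies
\[
\|F\|_p+\Big\|\Big(\sum_{n=1}^N|(\E_n-\E_{n-1})g_n|^2\Big)^{1/2}\Big\|_p\lesssim\|V^\sigma(g)\|_p .
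\]
\end{lemma}

\begin{proof}
Choose $s>2$ with $1/\sigma+1/s>1$. For $h\in L^{p'}$, put $h_n=\E_nh$. Young's inequality (Lemma \ref{lem:young}), applied at each point, and then H\"older's and L\'epingle's inequalities give
\[
\Big|\int Fh\Big|=\Big|\int\sum_ng_n(h_n-h_{n-1})\Big|
\lesssim\int V^\sigma(g)\,V^s(h_1,\dots,h_N)
\lesssim\|V^\sigma(g)\|_p\|h\|_{p'} .
\]
This bounds $F$. The summands of $F$ are its martingale differences, so Burkholder's inequality bounds the square function.
\end{proof}

\begin{definition}
We say that operators $B_1,\dots,B_N$ split if the following holds for all $1\le\sigma<2<s$. For every $g$, the sequence $y_n=B_ng_n$ can be written as $y=u+v$ with
\begin{equation}\label{eq:split}
\|y^*\|_p\lesssim\|g^*\|_p,\qquad
\|V^s(u)\|_p\lesssim\|V^\sigma(g)\|_p,\qquad
\|V^1(v)\|_p\lesssim\|V^1(g)\|_p .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:splitE}
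The conditional expectations of an increasing or decreasing filtration split.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:elem}(ii) we may assume that the filtration increases. With $F$ as in Lemma \ref{lem:dual}, summation by parts gives the Doob decomposition
\[
\E_ng_n=\E_nF+\sum_{i=1}^n\E_{i-1}(g_i-g_{i-1})=:u_n+v_n .
\]
The bound for $u$ follows from L\'epingle's inequality and Lemma \ref{lem:dual}. We have $y^*\le\max_n\E_ng^*$ and $V^1(v)\le\sum_i\E_{i-1}|g_i-g_{i-1}|$. The other two bounds therefore follow from Doob's inequality and its dual.
\end{proof}

Next we treat the shift on $\Z$, for which $A_Mh(x)=\frac1M\sum_{m=1}^Mh(x+m)$. We compare it with the dyadic martingale, by the almost orthogonality method of \cite{JKRW,JRW03}. For $k\ge0$, let $D_k$ be the conditional expectation onto the dyadic intervals of length $2^k$. Put $Q_k=D_k-D_{k+1}$ for $k\ge0$, and $Q_k=0$ for $k<0$. Let
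\[
R_kh=\big((A_M-D_k)h\big)_{2^k\le M<2^{k+1}},\qquad P_k=A_{2^{k+1}}+D_k .
\]
We use the same letters for operators and for their kernels.

For fixed $x,z\in\Z$, consider the sequence $A_M(x,z)$, $2^k\le M<2^{k+1}$. It vanishes identically unless $1\le z-x\le2^{k+1}$. Otherwise it is zero up to some index, then takes a value of at most $2^{-k}$, and then decreases. Hence
\begin{equation}\label{eq:kernel}
V^1\big(A_M(x,z)-D_k(x,z):2^k\le M<2^{k+1}\big)\le4P_k(x,z),
\end{equation}
and in particular $V^1(R_kh)\le4P_k|h|$. Both $P_k$ and its adjoint are dominated by a constant multiple of the Hardy--Littlewood maximal operator $\Mcal$.

\begin{lemma}\label{lem:square}
For $1\le\sigma<2$ and $h_0,\dots,h_K\in\ell^p(\Z)$,
\[
\Big\|\Big(\sum_{k=0}^KV^2(R_kh_k)^2\Big)^{1/2}\Big\|_p\lesssim\|V^\sigma(h_0,\dots,h_K)\|_p .
\]
\end{lemma}

\begin{proof}
Let $j\ge0$ and let $b\in\ell^2(\Z)$ be in the range of $Q_j$. Thus $b$ is constant on dyadic intervals of length $2^j$ and has sum zero on those of length $2^{j+1}$. We claim that
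\begin{equation}\label{eq:ortho}
\|(R_kb)^*\|_2\lesssim2^{-|j-k|/2}\|b\|_2 .
\end{equation}
For $j=k$ this follows from \eqref{eq:kernel}.

If $j<k$, then $D_kb=0$. The interval $(x,x+M]$ consists of dyadic intervals of length $2^{j+1}$ and at most $2^{j+2}$ further points. By the Cauchy--Schwarz inequality,
\[
(R_kb)^*(x)^2\le2^{-2k}\,2^{j+2}\sum_{m=1}^{2^{k+1}}b(x+m)^2 ,
\]
and summing over $x$ gives \eqref{eq:ortho}.

If $j>k$, then $D_kb=b$. Now $(R_kb)^*(x)=0$ unless $x$ is one of the last $2^{k+1}$ points of its dyadic interval of length $2^j$. At those points $(R_kb)^*(x)\le|b(x)|+|b(x+2^j)|$. The right side is constant on each of these dyadic intervals, so \eqref{eq:ortho} follows again.

Since $V^2(a)^2\le2a^*V^1(a)$, the estimates \eqref{eq:kernel} and \eqref{eq:ortho} yield
\begin{equation}\label{eq:ortho2}
\|V^2(R_kb)\|_2\lesssim2^{-|j-k|/4}\|b\|_2 .
\end{equation}
For $m\in\Z$, consider the linear map $(w_k)_k\mapsto(R_kQ_{k+m}w_k)_k$ from $\ell^q(\Z;\ell^2)$ to $\ell^q(\Z;\ell^2(V^2))$. For $q=2$ its norm is $O(2^{-|m|/4})$ by \eqref{eq:ortho2}. For every $1<q<\infty$ it is bounded uniformly in $m$, by the Fefferman--Stein inequality and the pointwise bound $V^2(R_kQ_{k+m}w_k)\lesssim\Mcal\Mcal w_k$. By interpolation, its norm for $q=p$ is $O(2^{-c|m|})$ for some $c=c(p)>0$.

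We have $h_k=\sum_mQ_{k+m}h_k$ in $\ell^p$, and each $Q_j$ is a projection. Taking $w_k=Q_{k+m}h_k$, we obtain
\[
\Big\|\Big(\sum_kV^2(R_kh_k)^2\Big)^{1/2}\Big\|_p
\lesssim\sum_{m\in\Z}2^{-c|m|}\Big\|\Big(\sum_k|Q_{k+m}h_k|^2\Big)^{1/2}\Big\|_p .
\]
For each $m$ the last norm is $\lesssim\|V^\sigma(h_0,\dots,h_K)\|_p$. This is Lemma \ref{lem:dual} for the dyadic filtration, read in reverse order, together with Lemma \ref{lem:elem}(ii).
\end{proof}

\begin{lemma}\label{lem:splitA}
For integers $1\le M_1\le\dots\le M_N$, the operators $A_{M_1},\dots,A_{M_N}$ on $\ell^p(\Z)$ split.
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:split} follows from $y^*\lesssim\Mcal g^*$. Put $k(n)=\lfloor\log_2M_n\rfloor$, and call $\{n:k(n)=k\}$ the $k$th block. For $0\le k\le k(N)$ let $n(k)$ be the least $n$ with $k(n)\ge k$, and set $h_k=g_{n(k)}$. Then $V^\sigma(h)\le V^\sigma(g)$. Write
\begin{equation}\label{eq:three}
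A_{M_n}g_n=D_{k(n)}g_n+(A_{M_n}-D_{k(n)})h_{k(n)}+(A_{M_n}-D_{k(n)})(g_n-h_{k(n)}).
\end{equation}
The first term is divided between $u$ and $v$ by Lemma \ref{lem:splitE}.

We put the second term into $u$. On the $k$th block it is a monotone reindexing of $R_kh_k$. By Lemma \ref{lem:elem}(iii), its $V^2$ norm is at most $3(\sum_kV^2(R_kh_k)^2)^{1/2}$, and Lemma \ref{lem:square} applies.

We put the third term into $v$. Let $z_k$ be the $V^1$ norm of $g_n-h_k$ on the $k$th block, with $z_k=0$ if the block is empty. This sequence vanishes at the first index of the block, so $\sum_kz_k\le V^1(g)$. By \eqref{eq:kernel} and Lemma \ref{lem:elem}(iv), the third term of \eqref{eq:three} has $V^1$ norm at most $8P_kz_k$ on the $k$th block. Its full $V^1$ norm is thus $\lesssim\sum_kP_kz_k$. Finally, for $\varphi\ge0$,
\[
\Big\langle\sum_kP_kz_k,\varphi\Big\rangle\lesssim\Big\langle\sum_kz_k,\Mcal\varphi\Big\rangle
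\lesssim\|V^1(g)\|_p\|\varphi\|_{p'} .\qedhere
\]
\end{proof}

The bounds \eqref{eq:split} require $g$ to have finite $1$-variation and $\sigma$-variation with $\sigma<2$. In the application we only control its $\rho$-variation for some $\rho\ge2$. We bridge this gap by coarsening $g$, at each point of $X$, to a sequence of step functions.

\begin{theorem}[Averages of a moving function]\label{thm:moving}
Let $2\le\rho<r<\infty$. Suppose that $B_n=A_{M_n}$ for an averaging family and parameters $M_1\le\dots\le M_N$, or that the $B_n$ are the conditional expectations of an increasing or decreasing filtration. Then for all $g_1,\dots,g_N\in L^p$,
\begin{equation}\label{eq:moving}
\|V^r(B_1g_1,\dots,B_Ng_N)\|_p\lesssim\|V^\rho(g_1,\dots,g_N)\|_p .
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that the $B_n$ split. Choose $1\le\sigma<2<s$ with $\rho s<\sigma r$; then $s<r$. Normalise $\|V^\rho(g)\|_p=1$. Lemma \ref{lem:steps}, applied at each point, gives $g=\sum_{j\ge1}g^j$ in $L^p$ with
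\[
\|(g^j)^*\|_p\lesssim2^{-j},\qquad
\|V^\sigma(g^j)\|_p\lesssim2^{j(\rho/\sigma-1)},\qquad
\|V^1(g^j)\|_p\lesssim2^{j(\rho-1)} .
\]
Fix $j$, let $y_n=B_ng^j_n$, and write $y=u+v$ as in \eqref{eq:split}. Any increment $\delta y$ satisfies $|\delta y|\le2y^*$. It also satisfies $|\delta y|\le2|\delta u|$ or $|\delta y|\le2|\delta v|$. Hence
\[
|\delta y|^r\le2^r(y^*)^{r-s}|\delta u|^s+2^r(y^*)^{r-1}|\delta v| .
\]
Summing over a partition and using H\"older's inequality, we find
\begin{align*}
\|V^r(y)\|_p
&\le2\|y^*\|_p^{1-s/r}\|V^s(u)\|_p^{s/r}+2\|y^*\|_p^{1-1/r}\|V^1(v)\|_p^{1/r}\\
&\lesssim2^{-j(1-\rho s/(\sigma r))}+2^{-j(1-\rho/r)} .
\end{align*}
The right side is summable in $j$. By Lemmas \ref{lem:splitE} and \ref{lem:splitA}, this proves \eqref{eq:moving} for conditional expectations and for the shift on $\Z$.

For a transformation $T$ we use Calder\'on's transference argument \cite{Cal}. Given $x\in X$ and $L\in\N$, put $\phi_n(m)=g_n(T^mx)$ for $0\le m\le L+M_N$, and $\phi_n(m)=0$ for other $m\in\Z$. Then $A_{M_n}\phi_n(m)=(A_{M_n}g_n)(T^mx)$ for $0\le m\le L$. Apply the inequality on $\Z$, raise it to the power $p$ and integrate in $x$. This gives
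\[
(L+1)\|V^r(A_{M_n}g_n)\|_p^p\lesssim(L+M_N+1)\|V^\rho(g)\|_p^p ,
\]
and we let $L\to\infty$.

For a flow, suppose first that every $M_n$ is a multiple of some $\eta>0$. Then $A_{M_n}g_n$ is the discrete average of length $M_n/\eta$, for the transformation $T^\eta$, of
\[
\bar g_n=\frac1\eta\int_{-\eta}^0g_n\circ T^t\,dt .
\]
Minkowski's inequality gives $\|V^\rho(\bar g)\|_p\le\|V^\rho(g)\|_p$, so the discrete case applies. For general $M_n$, round each up to a multiple of $\eta$ and let $\eta\to0$, using the continuity of $M\mapsto A_Mg_n$ in $L^p$.
\end{proof}

Because Theorem \ref{thm:moving} asks nothing of $g$ beyond its variation, it can be applied to its own output.

\begin{theorem}[L\'epingle type theorem without commutativity]\label{thm:main}
Let $1<p<\infty$ and $2<r<\infty$. For arbitrary averaging families $A^1,\dots,A^d$ and every chain $\gamma$,
\[
\big\|V^r(A_Mf:M\in\gamma)\big\|_p\le C_{d,p,r}\|f\|_p .
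\]
More generally, $\|V^r(B^d_n\cdots B^1_nf:1\le n\le N)\|_p\le C_{d,p,r}\|f\|_p$ whenever each sequence $(B^i_n)_n$ is of one of the types in Theorem \ref{thm:moving}.
\end{theorem}

\begin{proof}
Choose $2=\rho_0<\rho_1<\dots<\rho_d=r$. Let $g^0_n=f$ and $g^i_n=B^i_ng^{i-1}_n$. Then $V^{2}(g^0)=|f|$, and Theorem \ref{thm:moving} gives
\[
\|V^{\rho_i}(g^i)\|_p\lesssim\|V^{\rho_{i-1}}(g^{i-1})\|_p,\qquad 1\le i\le d.
\]
This proves the second assertion. The first follows by listing a finite subset of $\gamma$ in increasing order.
\end{proof}

\begin{corollary}\label{cor:rosc}
For $r>2$ and arbitrary averaging families, $\|O^r_If\|_p\lesssim\|f\|_p$ uniformly in $I$ and $J$.
\end{corollary}

\begin{proof}
Fix $i$ and $2<\rho<r$. By Theorem \ref{thm:main}, $\|V^\rho(G^{i-1}_j:0\le j<J)\|_p\lesssim\|f\|_p$. Let $M_1<\dots<M_N$ be parameters in $[I_{0,i},I_{J,i})$ that include every $I_{j,i}$ with $j<J$. Put $g_n=G^{i-1}_j$ when $I_{j,i}\le M_n<I_{j+1,i}$. With the suprema in \eqref{eq:G} restricted to these parameters,
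\[
\sum_j(\omega^i_j)^r\le V^r(A^i_{M_n}g_n:1\le n\le N)^r .
\]
Now use Theorem \ref{thm:moving} and Lemma \ref{lem:reduce}.
\end{proof}

For $d=1$, Theorem \ref{thm:main} is the variational inequality of \cite{Bou,JKRW}, and for commuting transformations and cubes it is contained in \cite{JRW03}. The arguments in \cite{JRW03} transfer the problem to $\Z^d$. We transfer one factor at a time to $\Z$, so the group generated by the transformations plays no part. The second assertion of the theorem covers products of conditional expectations from unrelated filtrations. It also covers the diagonal sequences $\E_nA_nf$ and $A_n\E_nf$ of the martingale-ergodic and ergodic-martingale processes studied by Kachurovskii \cite{Kac}.

\section{Flows conjugate to a rotation}

We now show that the preceding results are sharp. The examples are first built from conditional expectations and then approximated by ergodic averages.

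Let $X=\T^n$ with Haar measure, where $\T=[0,1)$. For $0\le j\le n$, let $\E_j$ integrate out the first $j$ coordinates. Given a measure-preserving Borel bijection $\Phi$ of $X$, put
\[
Wg=g\circ\Phi,\qquad\E^\Phi_j=W\E_jW^{-1}.
\]
For an integer $L\ge2$, set
\[
\theta=(L^{-2},L^{-4},\dots,L^{-2n}),\qquad N_j=L^{2j+1},\qquad
T^tx=\Phi^{-1}(\Phi(x)+t\theta).
\]

\begin{lemma}\label{lem:model}
Let $A$ be the averaging family of the flow $T^t$ or of the transformation $T^1$. As $L\to\infty$, both $A_{N_j}$ and $A_{N_j-1}$ converge strongly on $L^2$ to $\E^\Phi_j$. Products of such averages, for different maps $\Phi$, converge strongly to the corresponding products of conditional expectations.
\end{lemma}

\begin{proof}
All the operators are contractions. It is therefore enough to prove the first assertion, to take $\Phi$ to be the identity, and to test on a character $e^{2\pi i\xi\cdot x}$ with $\xi\ne0$. Let $\xi_a$ be the first nonzero coordinate of $\xi$. Then $\alpha=\xi\cdot\theta=\xi_aL^{-2a}(1+o(1))$. For large $L$, the operator $A_M$ multiplies the character by a number $m$ with
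\[
|m|\le\frac1{2M|\alpha|},\qquad|m-1|\le2\pi M|\alpha| .
\]
For $M=N_j$ or $M=N_j-1$, it follows that $m\to0$ if $a\le j$ and $m\to1$ if $a>j$. This is the action of $\E_j$.
\end{proof}

The lower bound for $O^2_I$ comes from the unboundedness of triangular truncation, for which the Hilbert matrix is the classical example \cite{KP}. We need a version with $d-1$ truncations. Let $\Pi_j$ be the orthogonal projection of $\R^n$ onto the coordinates $j+1,\dots,n$.

\begin{lemma}\label{lem:matrix}
Let $d\ge2$, and let $n\ge8$ be divisible by $4$. There are an orthogonal matrix $H$, a unit vector $v$ and a set $S\subset\{1,\dots,d\}$ with the following property. Put $\Pi^i_j=\Pi_j$ for $i\in S$ and $\Pi^i_j=\mathrm{Id}$ for $i\notin S$. Then the vectors
\[
y_j=\Pi^d_jH\,\Pi^{d-1}_jH\cdots H\,\Pi^1_jv
\]
satisfy $\sum_{j=1}^n|y_j-y_{j-1}|\ge c_d\sqrt n\,(\log n)^{d-1}$, where $c_d>0$ depends only on $d$.
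\end{lemma}

\begin{proof}
Take $v=n^{-1/2}(1,\dots,1)$ and
\[
H_{ab}=\frac1{n\sin\big(\pi(a-b+\frac12)/n\big)},\qquad1\le a,b\le n.
\]
Summing a geometric series gives
\[
\frac1n\sum_{k=0}^{n-1}e^{2\pi ik(a-b+1/2)/n}=i\,e^{-\pi i(a-b+1/2)/n}H_{ab}.
\]
The matrix on the left is unitary, since the discrete Fourier transform diagonalises it with eigenvalues of modulus one. It differs from $H$ by diagonal unitary factors, so $H$ is orthogonal. Moreover $H_{ab}>0$ for $a\ge b$, $H_{ab}<0$ for $a<b$, and $|H_{ab}|\ge(\pi|a-b+\frac12|)^{-1}$.

Fix $n/4<j\le3n/4$. Let $\Lambda_k=\mathrm{Id}-\Pi_{j-1}$ for odd $k$ and $\Lambda_k=\Pi_{j-1}$ for even $k$. Let $z_j$ be the $j$th coordinate of $H\Lambda_1H\Lambda_2\cdots H\Lambda_{d-1}v$. Then
\[
z_j=n^{-1/2}\sum H_{ja_1}H_{a_1a_2}\cdots H_{a_{d-2}a_{d-1}},
\]
where the sum is over $a_k<j$ for odd $k$ and $a_k\ge j$ for even $k$. All the terms have the same sign.

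Write $a_k=j-t_k$ for odd $k$ and $a_k=j-1+t_k$ for even $k$, with $a_0=j$ and $t_0=1$. Then $|a_{k-1}-a_k+\frac12|\le t_{k-1}+t_k$. Keeping only the terms with $t_1\le\dots\le t_{d-1}\le n/4$, we obtain
\begin{equation}\label{eq:z}
|z_j|\ge\frac{n^{-1/2}}{(2\pi)^{d-1}}\sum_{1\le t_1\le\dots\le t_{d-1}\le n/4}\frac1{t_1\cdots t_{d-1}}
\ge\frac{n^{-1/2}(\log(n/4))^{d-1}}{(2\pi)^{d-1}(d-1)!}.
\end{equation}

Now expand the factors $\mathrm{Id}-\Pi_{j-1}$. This expresses $z_j$ as a signed sum of the $j$th coordinates of the vectors $y_{j-1}$ that belong to at most $2^{d-1}$ sets $S$. The collection of these sets does not depend on $j$, and each of them contains $d$. For such a set the $j$th coordinate of $y_j$ is zero, so the $j$th coordinate of $y_{j-1}$ is at most $|y_j-y_{j-1}|$ in absolute value. Summing \eqref{eq:z} over the $n/2$ values of $j$ shows that one of these sets has the required property.
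\end{proof}

Let $C_{d,p}(J)$ be the least constant such that $\|O^2_If\|_p\le C_{d,p}(J)\|f\|_p$ for all systems of $d$ flows, all $f$, and all $I=(I_0,\dots,I_J)$.

\begin{theorem}[Sharp growth of the oscillation]\label{thm:sharp}
Let $d\ge2$ and $1<p<\infty$. For $J\ge8$,
\[
(\log J)^{d-1}\lesssim C_{d,p}(J)\lesssim(\log J)^{d-1}.
\]
Furthermore, there is no constant $K$ such that
\begin{equation}\label{eq:jump}
\sup_{\lambda>0}\big\|\lambda\,\Ncal_\lambda(A_{(N,\dots,N)}f:N\in\N)^{1/2}\big\|_p\le K\|f\|_p
\end{equation}
for all systems and all $f$. Both statements also hold with transformations in place of flows.
\end{theorem}

\begin{proof}
The upper bound is Corollary \ref{cor:upper}. Since $C_{d,p}(J)$ is non-decreasing in $J$, it is enough to prove the lower bound when $J=n$ is divisible by $4$.

Identify each coordinate of $\T^n$ with the real line under the standard Gaussian measure, and write $\phi_w(x)=\langle w,x\rangle$ for $w\in\R^n$. Then $\E_j\phi_w=\phi_{\Pi_jw}$. Take $H$, $v$ and $S$ from Lemma \ref{lem:matrix}. For $i\in S$, use the flow of Lemma \ref{lem:model} with $\Phi_i(x)=H^{i-d}x$, so that
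\[
\E^{\Phi_i}_j\phi_w=\phi_{H^{d-i}\Pi_jH^{i-d}w}.
\]
For $i\notin S$, use the trivial flow. Let $f=\phi_{H^{d-1}v}$. This is a standard Gaussian variable, so $\|f\|_p$ depends only on $p$.

Write $\mathbf 1=(1,\dots,1)$. By Lemma \ref{lem:model}, both $A_{N_j\mathbf 1}f$ and $A_{(N_j-1)\mathbf 1}f$ converge in $L^2$ to $\phi_{y_j}$. Since $\|\phi_w\|_1=\sqrt{2/\pi}\,|w|$, for large $L$ we have
\begin{equation}\label{eq:L1}
\sum_{j=1}^n\|A_{N_j'\mathbf 1}f-A_{N_{j-1}\mathbf 1}f\|_1\gtrsim\sqrt n\,(\log n)^{d-1},
\end{equation}
both for $N_j'=N_j-1$ and for $N_j'=N_j$. Take $I_j=N_j\mathbf 1$ for $0\le j\le n$. Then $(N_j-1)\mathbf 1\in\mathbb B_{j-1}$. By the Cauchy--Schwarz inequality, the left side of \eqref{eq:L1} with $N_j'=N_j-1$ is at most $\sqrt n\,\|O^2_If\|_1\le\sqrt n\,\|O^2_If\|_p$. This proves the lower bound.

Suppose now that \eqref{eq:jump} holds, and put $q=\min(p,2)$ and $K'=K\|f\|_p$. Let $\nu_\lambda(x)$ be the number of $1\le j\le n$ with $|A_{N_j\mathbf 1}f(x)-A_{N_{j-1}\mathbf 1}f(x)|>\lambda$. Then $\nu_\lambda\le\min(n,\Ncal_\lambda)$, and hence
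\[
\int_X\nu_\lambda\le\min\big(n,\ n^{1-q/2}(K'/\lambda)^q\big).
\]
Integrating in $\lambda$ bounds the left side of \eqref{eq:L1}, with $N'_j=N_j$, by $\frac q{q-1}K'\sqrt n$. This is a contradiction for large $n$.

Lemma \ref{lem:model} applies equally to the time-one maps, which gives the statements for transformations.
\end{proof}

Our last example shows that the chain in Theorem \ref{thm:main} cannot depend on $x$. It uses the familiar divergent martingale in $\ell^\infty$ obtained from the summing basis (see \cite{Pis}). We realise it as a product of two conditional expectations acting on a single scalar function.

\begin{theorem}\label{thm:chains}
For every $m\in\N$ there are two measure-preserving flows on a probability space, and a function $f$ with $|f|=1$, such that
\[
\mu\Big\{x:\sup_\gamma\Ncal_{1/4}(A_Mf(x):M\in\gamma)\ge m\Big\}\ge\frac12 ,
\]
where the supremum is over all chains. The same holds for transformations. Consequently, for $d\ge2$ and $r<\infty$, the function $\sup_\gamma V^r(A_Mf:M\in\gamma)$ satisfies no strong or weak type inequality with a constant independent of the system.
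\end{theorem}

\begin{proof}
Let $n=2^K$, and write $u_t=x_{n+1-t}$ for $x\in\T^n$. Then $\E_{n-t}$ is the conditional expectation given $u_1,\dots,u_t$. Let $\tau$ be the least $t$ with $u_t<1/(n+1-t)$. Put $f=1$ if $u_\tau<1/(2(n+1-\tau))$, and $f=-1$ otherwise. The variable $\tau$ is uniform on $\{1,\dots,n\}$, the sign $f$ is fair and independent of $\tau$, and
\[
\E_{n-t}f=f\,1_{\{\tau\le t\}},\qquad0\le t\le n.
\]

Write $\beta_0=(1+f)/2$ and $\tau-1=\sum_{s=1}^K\beta_s2^{K-s}$ with $\beta_s\in\{0,1\}$. The bits $\beta_0,\dots,\beta_K$ are independent and fair. So there is a measure-preserving Borel bijection $\Phi$ such that, almost everywhere, $\beta_s$ is the first binary digit of $u_{s+1}\circ\Phi$ for $0\le s\le K$. On functions of $(f,\tau)$, the operator $\E^\Phi_{n-s-1}$ then acts as the conditional expectation given $\beta_0,\dots,\beta_s$. Thus
\[
Y(s,t):=\E^\Phi_{n-s-1}\E_{n-t}f=f\cdot\mu(\tau\le t\mid\beta_1,\dots,\beta_s).
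\]

Let $a_s=\sum_{i=1}^s\beta_i2^{K-i}$. Given $\beta_1,\dots,\beta_s$, the variable $\tau$ is uniform on the integers in $(a_s,a_s+2^{K-s}]$. For $0\le s<K$ it follows that
\[
Y(s,a_s)=0,\qquad Y(s,a_{s+1})=\tfrac12f\beta_{s+1}.
\]
The points $(0,a_0),(0,a_1),(1,a_1),(1,a_2),\dots$ form a chain. Along it, $Y$ has a jump of size $\frac12$ for each $1\le s\le K$ with $\beta_s=1$. For large $K$ there are at least $m$ such jumps on a set of measure at least $\frac34$.

Take the flows of Lemma \ref{lem:model} for the identity and for $\Phi$, as first and second flow respectively. For large $L$, on a set of measure at least $\frac34$, we have
\[
|A_{(N_{n-t},N_{n-s-1})}f-Y(s,t)|<\tfrac18\qquad\text{for all }0\le s\le K,\ 0\le t\le n.
\]
The map $(s,t)\mapsto(N_{n-t},N_{n-s-1})$ reverses the order, so it takes chains to chains. This proves the first assertion, and the same argument applies to the time-one maps. For the last assertion, add $d-2$ trivial flows and use $V^r\ge\frac14\Ncal_{1/4}^{1/r}$.
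\end{proof}

\appendix

\section{Estimates in one parameter}

The results in this appendix are known. We state the quoted theorems in the form in which they are used, and include the short proofs of the remaining lemmas.

\begin{theorem}\label{thm:quoted}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] Let $(\E_n)$ be the conditional expectations of a filtration. For $s>2$ we have L\'epingle's inequality $\|V^s(\E_nh)\|_p\lesssim\|h\|_p$ \cite{Lep,PX}. We also have Burkholder's inequality $\|(\sum_n|(\E_n-\E_{n-1})h|^2)^{1/2}\|_p\lesssim\|h\|_p$, Doob's inequality $\|\sup_n|\E_nh|\|_p\lesssim\|h\|_p$, and its dual $\|\sum_n\E_nz_n\|_p\lesssim\|\sum_nz_n\|_p$ for $z_n\ge0$ \cite{Bur}.
\item[(ii)] The Hardy--Littlewood maximal operator on $\Z$ or $\R$ is bounded on $L^p(\ell^r)$ for $1<r<\infty$ \cite{FS}. By transference \cite{Cal}, every averaging family satisfies \eqref{eq:FS} for these $r$.
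\item[(iii)] Every averaging family satisfies \eqref{eq:osc1}. For transformations this is proved in \cite{JKRW}. For flows it is the one-parameter linear case of the main theorem of \cite{KLMP}.
\end{enumerate}
\end{theorem}

Part (iii) is usually stated with half-open intervals $[t_j,t_{j+1})$. The form \eqref{eq:osc1} follows by applying that statement separately to the points of even index and of odd index.

\begin{lemma}[Marcinkiewicz--Zygmund]\label{lem:MZ}
If $L_j$ are linear operators with $\|(\sum_j|L_jg|^2)^{1/2}\|_p\le\Lambda\|g\|_p$ for all $g$, then
\[
\Big\|\Big(\sum_a\sum_j|L_jg_a|^2\Big)^{1/2}\Big\|_p\lesssim\Lambda\Big\|\Big(\sum_a|g_a|^2\Big)^{1/2}\Big\|_p .
\]
\end{lemma}

\begin{proof}
Apply the hypothesis to $\sum_a\epsilon_ag_a$, where the $\epsilon_a$ are independent fair signs, and take the expectation of the $p$th power. The Khintchine--Kahane inequality, in $\ell^2$ on the left and in $\R$ on the right, gives the result.
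\end{proof}

\begin{lemma}\label{lem:elem}
Let $a$ and $b$ be finite sequences, and let $1\le s\le r<\infty$.
\begin{enumerate}
\item[(i)] $a^*\le V^r(a)\le V^s(a)$, and $V^r(a)\le(2a^*)^{1-s/r}V^s(a)^{s/r}$.
\item[(ii)] Non-decreasing reindexing does not increase $V^r(a)$. Reversing the order at most doubles it.
\item[(iii)] If $a$ is a concatenation of blocks $a^{(k)}$, then $V^r(a)\le3(\sum_kV^r(a^{(k)})^r)^{1/r}$.
\item[(iv)] The termwise product satisfies $V^1(ab)\le2V^1(a)V^1(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate; under reversal, only an increment starting from $a_0=0$ changes, and it is at most $a^*$. For (iii), an increment that joins two different blocks is at most the sum of their maxima, and each block meets at most two such increments. Thus $V^r(a)^r\le(1+2^r)\sum_kV^r(a^{(k)})^r$. Part (iv) follows from $V^1(ab)\le a^*V^1(b)+b^*V^1(a)$.
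\end{proof}

The next lemma is the original form of the point removal argument \cite{You}.

\begin{lemma}[Young's inequality]\label{lem:young}
If $\sigma,s\ge1$ and $\vartheta=1/\sigma+1/s>1$, then
\[
\Big|\sum_{n=1}^Na_n(b_n-b_{n-1})\Big|\le(1+\zeta(\vartheta))\,V^\sigma(a)V^s(b).
\]
\end{lemma}

\begin{proof}
To a partition $0=n_0<\dots<n_m=N$, associate the sum $\sum_ia_{n_i}(b_{n_i}-b_{n_{i-1}})$. Removing an interior point $n_i$ changes the sum by
\[
c_i=(a_{n_{i+1}}-a_{n_i})(b_{n_i}-b_{n_{i-1}}).
\]
H\"older's inequality gives $\sum_i|c_i|^{1/\vartheta}\le(V^\sigma(a)V^s(b))^{1/\vartheta}$. Some $i$ therefore has $|c_i|\le(m-1)^{-\vartheta}V^\sigma(a)V^s(b)$. Start from the finest partition and remove such points one after another. The final sum is $a_Nb_N$, which is at most $V^\sigma(a)V^s(b)$ in absolute value.
\end{proof}

The last lemma is the decomposition into step functions that underlies the interpolation of variation spaces in \cite{BP,PX}.

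\begin{lemma}\label{lem:steps}
Let $\rho\ge1$ and $\kappa=V^\rho(a)$. There are sequences $a^j$, depending measurably on $a$, such that $a=\sum_{j\ge1}a^j$ and
\[
(a^j)^*\le3\cdot2^{-j}\kappa,\qquad V^q(a^j)\le6\cdot2^{j(\rho/q-1)}\kappa\quad(1\le q<\infty).
\]
\end{lemma}

\begin{proof}
We may assume that $\kappa>0$. For $j\ge0$, put $b^j_0=0$. Put $b^j_n=a_n$ if $|a_n-b^j_{n-1}|>2^{-j}\kappa$, and $b^j_n=b^j_{n-1}$ otherwise. Then $(a-b^j)^*\le2^{-j}\kappa$, and $b^0=0$ because $a^*\le\kappa$. The jumps of $b^j$ are increments of $a$ over non-overlapping intervals, and each exceeds $2^{-j}\kappa$ in absolute value. Hence
\[
V^1(b^j)\le(2^{-j}\kappa)^{1-\rho}\kappa^\rho=2^{j(\rho-1)}\kappa .
\]
The sequences $a^j=b^j-b^{j-1}$ satisfy $(a^j)^*\le3\cdot2^{-j}\kappa$ and $V^1(a^j)\le2\cdot2^{j(\rho-1)}\kappa$. Lemma \ref{lem:elem}(i) gives the bound for general $q$.
\end{proof}

\end{document}
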